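\documentclass[10pt,a4paper,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\UCL}{U_{\mathrm{CL}}}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Remark}[Proposition]{Remark}

\title{An explicit corrector for the decoupled approximation\\ of internal waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Duch\^ene's theorem that two counterpropagating solutions of the Constantin-Lannes equation, together with a small corrector, are consistent with the two-layer Green-Naghdi system. The corrector is given by a closed formula involving a damped primitive. Its estimates, for localized and non-localized waves alike, follow from one integration by parts and H\"older's inequality. No two-scale expansion, secular growth theorem or weighted estimate is used. The resulting bounds are uniform in time, and localization turns out to be unnecessary at the critical depth ratio.
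\end{abstract}

\section{Introduction}
\subsection{Motivation}

Consider two shallow layers of ideal fluid between a flat bottom and a rigid lid. At leading order, a small perturbation of their interface splits into a right-going and a left-going wave. One would like to describe each wave, at higher order, by its own scalar equation. The difficulty is that the coupling terms discarded in this process are as large as the nonlinear and dispersive terms which are retained.

For surface waves and the Korteweg-de Vries equation, the decomposition was justified by Schneider and Wayne~\cite{SW} and by Bona, Colin and Lannes~\cite{BCL}; higher order corrections were studied by Wright~\cite{W}. Duch\^ene~\cite{D} treated internal waves with independent nonlinearity and shallowness parameters, using the higher order equation of Constantin and Lannes~\cite{CL}. His main result, \cite[Proposition~1.12]{D}, is the subject of this paper. It was later combined with a stability theory in~\cite{DIT}, where the consistency statement is taken from~\cite{D}.

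The proof in~\cite{D} passes through an intermediate coupled system and introduces a slow and a fast time variable. The corrector solves transport equations in the fast variable. It is controlled by two growth lemmas, one of which is quoted from Lannes~\cite{L}. These are applied to the corrector and to its slow derivative, first in Sobolev spaces and then in weighted Sobolev spaces.

Another approach, due to Bambusi~\cite{B} and adapted by Emerald~\cite{E}, uses Hamiltonian normal forms for surface waves. It produces explicit correctors containing the primitive $\partial_x^{-1}$, and therefore works in Sobolev spaces based on $L^1$. It does not cover the non-localized part of Duch\^ene's result. Bambusi suggests in~\cite[Section~2]{B} that a regularized primitive might allow square integrable waves.

We use such a regularization, namely
\begin{equation}\label{K}
(K_\pm g)(t,x)\ \equiv\ \int_0^t e^{-\eta\tau}\,g(t,x\mp2\tau)\,d\tau ,
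\end{equation}
where $\eta$ is the size of the coupling. The ideas behind this formula have precedents. Without the exponential, it solves the fast transport problem of~\cite{BCL,D}. The growth rate $\sqrt t$ is that of~\cite{L}. Exponential damping of a corrector is a classical device in the theory of averaging; see~\cite{BM} and~\cite[Section~10.6]{Kh}. Our observation is that~\eqref{K} can be applied to the nonlinear waves themselves, at the current time, and that the whole theorem then follows by direct computation.

\subsection{Main results and outline of the paper}

Let $\mu$ and $\epsilon$ be the shallowness and nonlinearity parameters, and $\delta$ and $\gamma$ the depth and density ratios. They range over
\[
\cP\equiv\big\{(\mu,\epsilon,\delta,\gamma):\ 0\le\mu\le\mu_{\max},\ \ 0\le\epsilon\le\epsilon_{\max},\ \ \delta_{\min}<\delta<\delta_{\max},\ \ 0\le\gamma<1\big\},
\]
with positive and finite bounds. We set
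\[
\eta\equiv\max\big(\epsilon|\delta^2-\gamma|,\epsilon^2,\mu\big),\qquad L_\pm\equiv\partial_t\pm\partial_x,\qquad c\equiv\gamma+\delta,
\]
\[
\nu\equiv\frac{1+\gamma\delta}{6\delta c},\quad \beta\equiv\frac{1-\gamma}{c},\quad
a_1\equiv\frac{\delta^2-\gamma}{c},\quad a_2\equiv-\frac{\gamma\delta(1+\delta)^2}{c^2},\quad a_3\equiv\delta\beta a_2 .
\]
All these numbers are bounded on $\cP$. The case $\eta=0$ is the linear wave equation, for which there is nothing to prove, so we assume $\eta>0$.

\paragraph{The Green-Naghdi system.}
The unknowns are the deformation $\zeta$ of the interface and the shear velocity $\bar v$. The depths of the layers are $h_1=1-\epsilon\zeta$ and $h_2=\delta^{-1}+\epsilon\zeta$. Define
\[
\cH(\epsilon\zeta)\equiv\frac{h_1h_2}{h_1+\gamma h_2},\qquad m\equiv\cH(\epsilon\zeta)\bar v,\qquad
D_i\equiv\frac1{h_i}\partial_x\Big(h_i^3\partial_x\frac m{h_i}\Big).
\]
Since $\cH'(\epsilon\zeta)=(h_1^2-\gamma h_2^2)/(h_1+\gamma h_2)^2$, the Green-Naghdi system of~\cite{D} (see also~\cite{CC}) reads $E_1=E_2=0$, where
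\begin{equation}\label{GN}
\begin{aligned}
E_1&\equiv\partial_t\zeta+\partial_xm,\\
E_2&\equiv\partial_t(\bar v+\mu Q)+c\,\partial_x\zeta+\frac\epsilon2\partial_x\big(\cH'(\epsilon\zeta)\bar v^2\big)-\mu\epsilon\,\partial_xR,
\end{aligned}
\end{equation}
\[
Q\equiv-\frac{D_2+\gamma D_1}3,\qquad
R\equiv\frac12\Big(h_2\partial_x\frac m{h_2}\Big)^2-\frac\gamma2\Big(h_1\partial_x\frac m{h_1}\Big)^2+\frac m3\Big(\frac{D_2}{h_2}-\gamma\frac{D_1}{h_1}\Big).
\]
A bounded family $U=(\zeta,\bar v)$ is \emph{consistent} with~\eqref{GN}, of order $s$ and at a given precision, if the $H^s(\RR)$ norm of the residual $(E_1,E_2)$ is at most a constant times this precision, whenever the latter is small enough.

\paragraph{The decoupled approximation.}
Fix $\theta,\lambda\in\RR$. The coefficients of~\cite{D} are $\nu_t=\theta\nu+\lambda$ and
\[
\alpha_k=\frac{(k+1)(k+2)}4a_k,\qquad
\kappa_1=-\frac\beta6+\frac{(5-\theta)\nu+3\lambda}2a_1,\qquad
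\kappa_2=-\frac\beta{12}+\frac{(5-\theta)\nu}2a_1 .
\]
We collect them in the flux
\[
\Psi(y)\equiv\sum_{k=1}^3\frac{\alpha_k}{k+1}\epsilon^ky^{k+1}+\mu\nu\,y_{xx}+\mu\epsilon\big(\kappa_1yy_{xx}+\kappa_2y_x^2\big).
\]

\begin{Definition}\label{def}
A Constantin-Lannes approximation is a pair
\[\UCL=\big(v_++v_-\,,\ c\,(v_+-v_-)\big)\]
such that the functions $y_\pm\equiv(1\pm\mu\lambda\partial_x^2)v_\pm$ satisfy
\begin{equation}\label{CL}
(1-\mu\nu_t\partial_x^2)L_\pm y_\pm\ \pm\ \partial_x\Psi(y_\pm)\ =\ 0 .
\end{equation}
\end{Definition}

\begin{Proposition}[Consistency]\label{main}
Let $s>1/2$, $(\mu,\epsilon,\delta,\gamma)\in\cP$, and let $\UCL$ be a Constantin-Lannes approximation on $[0,T)$, $T\le\infty$, with
\begin{equation}\label{hyp}
\Vert\UCL\Vert_{L^\infty([0,T);H^{s+6})}+\Vert\partial_t\UCL\Vert_{L^\infty([0,T);H^{s+5})}\ \le\ M .
\end{equation}
Let $U^c$ be the corrector of Definition~\ref{defc} below, and set
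\[
B(t)\ \equiv\ 1+\min\big(\sqrt t,\ \eta^{-1/2},\ |\UCL(t)|_{L^1}\big),
\]
where the last entry may be infinite. There exist $\epsilon_0,C>0$, depending only on $s$, $M$, $|\theta|$, $|\lambda|$ and the bounds defining $\cP$, such that the following holds if $\epsilon\le\epsilon_0$. The function $U=\UCL+U^c$ is bounded by $C$ in $H^{s+3}$, its depths satisfy $h_1,h_2\ge1/C$, and for almost every $t\in[0,T)$,
\begin{align}
\big|(E_1,E_2)[U](t)\big|_{H^s}&\ \le\ C\,\eta^2B(t),\label{res}\\
|U^c(t)|_{H^{s+3}}&\ \le\ C\,\eta\,\min\big(t,B(t)\big),\label{cor}\\
|\partial_tU^c(t)|_{H^{s+2}}&\ \le\ C\,\eta\,B(t).\label{dcor}
\end{align}
\end{Proposition}

Both parts of~\cite[Proposition~1.12]{D}, where $s>3/2$, follow. First, $B(t)\le1+\sqrt t$ gives the precision $\eta^2(1+\sqrt t)$ and a corrector of size $\eta\min(t,\sqrt t)$. The second part assumes that $(1+x^2)^\alpha\partial_x^k\UCL$ ($k\le6$) and $(1+x^2)^\alpha\partial_x^k\partial_t\UCL$ ($k\le5$) are bounded in $H^s$, for some $\alpha>1/2$. This implies~\eqref{hyp} and, by the Cauchy-Schwarz inequality, a bound on $|\UCL|_{L^1}$; the same is true if the weights travel with the waves. Thus $B$ is bounded, the precision is $\eta^2$, and the same corrector has size $\eta\min(t,1)$. The condition $\epsilon\le\epsilon_0$ is contained in the definition of consistency, since $\epsilon^4\le\eta^2$.

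\begin{Remark}\label{rem}
Our formulation corrects two slips in the printed statement.
\begin{enumerate}[i.]
\item Equation~\eqref{CL} is the equation derived in~\cite[Section~5.1]{D} and used in the proof there. In~\cite[Definition~1.10]{D} it is written in the moving frame, where the coefficient of $\pm\mu\partial_x^3$ should be $\nu$ rather than $\nu-\nu_t$.
\item The bound on $U^c$ is also asserted in~\cite{D} for $\partial_tU^c$. For $t\ge1$ this follows from~\eqref{dcor}. As $t\to0$, it cannot hold for any corrector. Indeed, take $\mu=0$, fix $\delta^2\ne\gamma$, and let $v_-=0$ and $v_+|_{t=0}=\varphi$, a nonzero Schwartz function. If $U^c$ and $\partial_tU^c$ tended to zero in $H^1$ as $t\to0$, then $E_1[U]$ would tend in $L^2$ to
\[E_1[\UCL]\big|_{t=0}=\tfrac14a_1\epsilon\,\partial_x(\varphi^2)+\cO(\epsilon^2),\]
which is not $\cO(\eta^2)$ as $\epsilon\to0$.
\end{enumerate}
\end{Remark}

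The explicit formula also shows that less localization is needed than was assumed in~\cite{D}.

\begin{Proposition}\label{more}
The estimates of Proposition~\ref{main} remain true
\begin{enumerate}[i.]
\item with $B(t)$ replaced by $1+|\UCL(0)|_{L^1}+\eta t$;
\item with $B(t)$ replaced by $1$, provided that $|\delta^2-\gamma|\le M\max(\epsilon^2,\mu)$.
\end{enumerate}
\end{Proposition}

\paragraph{Notation and outline of the paper.}
Throughout, $C$ denotes a constant with the dependence stated in Proposition~\ref{main}. We write $\cO_r(a)$ for a function whose $H^r$ norm is at most $Ca$ at almost every time. We use without proof only the standard properties of $H^r(\RR)$ for $r>1/2$: it is an algebra, it embeds in $L^\infty$, and composition with a smooth function is Lipschitz on its bounded sets. Section~\ref{formal} explains the choice of the corrector, Section~\ref{proof} proves Proposition~\ref{main}, and Section~\ref{disc} treats Proposition~\ref{more} and the lower order models.

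\section{Decomposition of the flow}

\subsection{Formal approach}\label{formal}

The coupling terms in the equation for the right-going wave have the form $\eta\,\partial_x(fg)$, where $f$ depends on $v_+$ and $g$ depends on $v_-$. If $L_+f=L_-g=0$ held exactly, such a term would be cancelled by
\[
w=-\frac\eta2\,\partial_x\Big(f\int_{x-2t}^xg\Big).
\]
The integral is $\cO(\sqrt t)$ for $g\in L^2$ and $\cO(1)$ for $g\in L^1$. These are the two cases of the theorem.

For the actual waves, $L_+f$ and $L_-g$ are $\cO(\eta)$, and the same formula makes a relative error $\cO(\eta)$, which is admissible. We may therefore also replace $L_+$ by $L_++\eta$. This leads to~\eqref{K} and keeps the corrector small for all times.

\subsection{Rigorous justification; proof of Proposition~\ref{main}}\label{proof}

\paragraph{Estimates of the decoupled waves.}
We first dispose of the parameters $\nu_t$ and $\lambda$.

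\begin{Lemma}\label{waves}
Under~\eqref{hyp}, one has
\[
L_\pm v_\pm=\partial_x\cO_{s+4}(\eta)\qquad\text{and}\qquad L_\pm v_\pm\pm\partial_x\Psi(v_\pm)=\cO_s(\eta^2).
\]
\end{Lemma}

\begin{proof}
We drop the subscripts. Every coefficient of $\Psi$ is $\cO(\eta)$, and $y-v=\cO_{s+4}(\mu)$. Hence $\Psi(v)=\cO_{s+4}(\eta)$ and $\Psi(y)-\Psi(v)=\cO_{s+2}(\mu\eta)$, and~\eqref{CL} becomes
\begin{equation}\label{CL2}
Lv\pm\partial_x\Psi(v)=\mu(\nu_t\mp\lambda)\partial_x^2Lv\pm\mu^2\nu_t\lambda\,\partial_x^4Lv+\partial_x\cO_{s+2}(\mu\eta).
\end{equation}
Since $Lv=\cO_{s+5}(1)$, it follows that
\[(1-\mu\partial_x^2)Lv=\partial_x\big(\cO_{s+4}(\eta)+\mu\,\cO_{s+2}(\eta)\big).\]
The operator $J=(1-\mu\partial_x^2)^{-1}$ is bounded on $H^{s+4}$, and $\mu J$ is bounded from $H^{s+2}$ to $H^{s+4}$, uniformly in $\mu$. This gives the first claim. The right-hand side of~\eqref{CL2} is then $\cO_s(\mu\eta)$, which gives the second.
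\end{proof}

\paragraph{The residual of the Green-Naghdi system.}
To any pair $V=(v_+,v_-)$ we associate $\zeta=v_++v_-$, $u=v_+-v_-$ and $\bar v=cu$. We set
\[
E_\pm[V]\equiv\tfrac12\big(E_1\pm c^{-1}E_2\big),\qquad \Vert V\Vert\equiv|V(t)|_{H^{s+3}}+|\partial_tV(t)|_{H^{s+2}} .
\]
With $P(z)\equiv a_1z+a_2z^2+a_3z^3$, we define $F_\pm\equiv\frac12(F_1\pm F_2)$, where
\[
F_1\equiv P(\epsilon\zeta)u,\qquad
F_2\equiv\frac\epsilon2P'(\epsilon\zeta)u^2+2\mu\nu\zeta_{xx}+\mu\epsilon\beta\Big(\frac13\zeta\zeta_{xx}-\frac16\zeta_x^2-\frac23uu_{xx}\Big).
\]
The coupling fluxes are $\Gamma_\pm\equiv F_\pm-F_\pm|_{v_\mp=0}$.

\begin{Lemma}\label{resid}
Let $V$ be the pair of Definition~\ref{def}, satisfying~\eqref{hyp}, and let $W=(w_+,w_-)$ satisfy $\Vert W\Vert\le C$. If $\epsilon$ is small enough, then
\[
E_\pm[V+W]\ =\ L_\pm w_\pm+\partial_x\Gamma_\pm+\cO_s\big(\eta^2+\eta\Vert W\Vert\big).
\]
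\end{Lemma}

\begin{proof}
We take $\epsilon$ so small that $|\epsilon\zeta|\le\frac12\min(1,\delta_{\max}^{-1})$ for both $V$ and $V+W$. All the denominators in~\eqref{GN} are then bounded below. Polynomial division gives
\begin{equation}\label{H}
c\,\cH(z)=\frac{1+(\delta-1)z-\delta z^2}{1-\delta\beta z}=1+a_1z+\frac{a_2z^2}{1-\delta\beta z}=1+P(z)+\cO(z^4).
\end{equation}
Thus each term of $E_\pm[V]-L_\pm v_\pm$ carries a factor $\epsilon a_1$, $\epsilon^2$ or $\mu$. This factor multiplies a smooth function of $\epsilon\zeta$ and a nonconstant monomial in $\partial_x^kV$ ($k\le3$) and $\partial_x^k\partial_tV$ ($k\le2$). Such expressions are Lipschitz from bounded sets for $\Vert\cdot\Vert$ into $H^s$, so that
\[E_\pm[V+W]=E_\pm[V]+L_\pm w_\pm+\cO_s(\eta\Vert W\Vert).\]

It remains to compute $E_\pm[V]$. Expanding the derivatives, one has
\[D_i=h_im_{xx}+(\partial_xh_i)m_x-(\partial_x^2h_i)m-(\partial_xh_i)^2m/h_i,\]
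and therefore, exactly,
\[
c^{-1}Q=-2\nu m_{xx}-\frac{\epsilon\beta}3\big(\zeta m_{xx}+\zeta_xm_x-\zeta_{xx}m\big)+\frac{\epsilon^2}3\zeta_x^2u .
\]
By~\eqref{H}, $\Vert m-u\Vert\le C\eta$. In $c^{-1}\mu\partial_tQ$ we may thus replace $m$ by $u$ and drop the last term, at a cost $\cO_s(\eta^2)$. By Lemma~\ref{waves}, both $\zeta_t+u_x$ and $u_t+\zeta_x$ are $\cO_{s+3}(\eta)$, so we may replace $(\zeta_t,u_t)$ by $(-u_x,-\zeta_x)$ at the same cost. This yields
\begin{align*}
c^{-1}\mu\partial_tQ&=2\mu\nu\zeta_{xxx}-\frac{\mu\epsilon\beta}3\big(uu_{xxx}-2u_xu_{xx}-\zeta\zeta_{xxx}\big)+\cO_s(\eta^2)\\
&=\partial_x\Big(2\mu\nu\zeta_{xx}-\frac{\mu\epsilon\beta}3\big(uu_{xx}-\tfrac32u_x^2-\zeta\zeta_{xx}+\tfrac12\zeta_x^2\big)\Big)+\cO_s(\eta^2).
\end{align*}
Evaluating $R$ at $\epsilon=0$ gives $c^{-1}R=\beta(\frac12u_x^2+\frac13uu_{xx})+\cO_{s+1}(\epsilon)$. We insert these expansions and~\eqref{H} into~\eqref{GN}. As $\epsilon^4$ and $\mu\epsilon^2$ are at most $\eta^2$, we obtain
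\[
E_1=\zeta_t+u_x+\partial_xF_1+\cO_s(\eta^2),\qquad c^{-1}E_2=u_t+\zeta_x+\partial_xF_2+\cO_s(\eta^2),
\]
that is, $E_\pm[V]=L_\pm v_\pm+\partial_xF_\pm+\cO_s(\eta^2)$. Finally, setting $\zeta=\pm u=v=v_\pm$ shows that
\[
\pm F_\pm\big|_{v_\mp=0}=\sum_{k=1}^3\frac{k+2}4a_k\epsilon^kv^{k+1}+\mu\nu v_{xx}-\mu\epsilon\beta\Big(\frac16vv_{xx}+\frac1{12}v_x^2\Big).
\]
This differs from $\Psi(v)$ only by terms with a factor $\mu\epsilon a_1$, which are $\cO_{s+1}(\eta^2)$. Lemma~\ref{waves} now gives $E_\pm[V]=\partial_x\Gamma_\pm+\cO_s(\eta^2)$.
\end{proof}

\paragraph{Construction of the corrector.}
Expanding the polynomial $\Gamma_\pm$, we write it as a finite sum
\[\Gamma_\pm=\sum_j\eta_j^\pm f_j^\pm g_j^\pm,\qquad|\eta_j^\pm|\le C\eta .\]
Here $f_j^\pm$ is a monomial in $v_\pm,\partial_xv_\pm,\partial_x^2v_\pm$, possibly equal to $1$, and $g_j^\pm$ is a nonconstant monomial in $v_\mp,\partial_xv_\mp,\partial_x^2v_\mp$.

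\begin{Definition}\label{defc}
With $K_\pm$ as in~\eqref{K}, we set
\[
w_\pm\equiv-\partial_x\sum_j\eta_j^\pm f_j^\pm\,K_\pm g_j^\pm,\qquad U^c\equiv\big(w_++w_-\,,\ c\,(w_+-w_-)\big).
\]
\end{Definition}

We measure primitives in the Zhidkov norm $|G|_{Z^r}\equiv|G|_{L^\infty}+|\partial_xG|_{H^r}$. For $r>1/2$, one has $|G|_{Z^r}\le C_r|G|_{H^{r+1}}$ and
\begin{equation}\label{prod}
|\partial_x(fG)|_{H^r}\le C_r|f|_{Z^r}|G|_{Z^r}.
\end{equation}
To check~\eqref{prod}, split $G$ by a smooth cutoff at frequency $1$. All derivatives of the low frequency part are controlled by $|G|_{L^\infty}$, and the $H^r$ norm of the other part is controlled by $|\partial_xG|_{H^r}$. Multiplication by $G$ is therefore bounded on $H^r$, with norm at most $C_r|G|_{Z^r}$. The same holds for $f$, and Leibniz's rule concludes.

\begin{Lemma}\label{lemK}
One has
\begin{equation}\label{id}
(L_\pm+\eta)K_\pm g=g+K_\pm L_\mp g .
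\end{equation}
Moreover, at each time $t$, and for $X=H^r$ or $X=L^\infty$,
\begin{gather}
|K_\pm g|_X\le t\,|g|_X,\qquad|\partial_xK_\pm g|_X\le|g|_X,\label{K1}\\
|K_\pm g|_{L^\infty}\le\min(t,\eta^{-1})^{1/2}|g|_{L^2},\qquad|K_\pm g|_{L^\infty}\le|g|_{L^1}.\label{K2}
\end{gather}
\end{Lemma}

\begin{proof}
Let $\tilde g=e^{-\eta t}g(t,x\mp2t)$. Differentiating~\eqref{K}, and integrating by parts in $\tau$, we find respectively
\[
L_\mp K_\pm g=K_\pm L_\mp g+\tilde g,\qquad \pm2\partial_xK_\pm g=g-\tilde g-\eta K_\pm g .
\]
The sum of these identities is~\eqref{id}. Minkowski's inequality gives $|K_\pm g|_X\le\eta^{-1}(1-e^{-\eta t})|g|_X$, and~\eqref{K1} follows by the second identity. The bounds~\eqref{K2} are H\"older's inequality.
\end{proof}

\paragraph{Completion of the proof.}
We estimate $w_+$; the case of $w_-$ is identical. Let $f=f_j^+$, $g=g_j^+$ and $K=K_+$. By~\eqref{hyp}, Lemma~\ref{waves} and Leibniz's rule,
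\begin{equation}\label{fg}
|f|_{Z^{s+3}}+|g|_{H^{s+4}}+|(L_+f,L_-g)|_{H^{s+3}}\le C,\qquad|(L_+f,L_-g)|_{H^{s+1}}\le C\eta .
\end{equation}
We claim that
\begin{equation}\label{sup}
|KL_-g|_{L^\infty}\le C\eta,\qquad|Kg|_{L^\infty}\le\begin{cases}C&\text{if }g\ne v_-,\\ CB&\text{if }g=v_-.\end{cases}
\end{equation}
If $g$ has degree at least two, the Cauchy-Schwarz inequality gives $|g|_{L^1}\le C$ and $|L_-g|_{L^1}\le C\eta$, and we use~\eqref{K2}. Otherwise $g=\partial_x^kv_-$ with $k\le2$. Then $L_-g=\partial_x\cO_{s+2}(\eta)$ by Lemma~\ref{waves}, and the first bound follows from~\eqref{K1}, since $K$ commutes with $\partial_x$. The second bound follows from~\eqref{K1} if $k\ge1$, and from~\eqref{K2} if $k=0$.

Combining~\eqref{K1},~\eqref{fg} and~\eqref{sup}, we have
\[
|Kg|_{Z^{s+3}}\le C\min(t,B),\qquad|KL_-g|_{Z^s}\le C\eta,\qquad|KL_-g|_{Z^{s+2}}\le C .
\]
The product estimate~\eqref{prod} gives $w_+=\cO_{s+3}(\eta\min(t,B))$, which is~\eqref{cor}. Next,~\eqref{id} yields the exact identity
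\begin{equation}\label{key}
\rho_+\ \equiv\ (L_++\eta)w_++\partial_x\Gamma_+\ =\ -\partial_x\sum_j\eta_j^+\Big((L_+f_j^+)\,Kg_j^++f_j^+\,KL_-g_j^+\Big).
\end{equation}
By~\eqref{prod} again, $\rho_+=\cO_s(\eta^2B)$ and $\rho_+=\cO_{s+2}(\eta B)$. Hence
\[\partial_tw_+=\rho_+-\partial_x\Gamma_+-\partial_xw_+-\eta w_+=\cO_{s+2}(\eta B),\]
which is~\eqref{dcor}.

So far we have not used the smallness of $\epsilon$. Since $B\le1+\eta^{-1/2}$, we have $\Vert W\Vert\le C\eta B\le C$ on all of $[0,T)$. Thus $U$ is bounded in $H^{s+3}$, and we can choose $\epsilon_0$ so that the depths are bounded below and Lemma~\ref{resid} applies. It gives
\[
E_\pm[V+W]=\rho_\pm-\eta w_\pm+\cO_s(\eta^2B)=\cO_s(\eta^2B).
\]
This is~\eqref{res}, and Proposition~\ref{main} is proved.\qed

\subsection{Discussion}\label{disc}

The factor $B$ entered the proof only through the bound on $|K_\pm v_\mp|_{L^\infty}$ in~\eqref{sup}. Proposition~\ref{more} follows by looking more closely at this quantity and at its coefficient.

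\begin{proof}[Proof of Proposition~\ref{more}]
i. Integrating the first identity of Lemma~\ref{waves} along characteristics gives
\[v_\mp(t,x)=v_\mp(0,x\pm t)+\partial_x\cO_{s+4}(\eta t).\]
Applying~\eqref{K2} to the first term and~\eqref{K1} to the second, we obtain $|K_\pm v_\mp|_{L^\infty}\le|v_\mp(0)|_{L^1}+C\eta t$.

ii. The part of $F_\pm$ containing $a_2$ is
\[\tfrac12a_2\epsilon^2\zeta u(\zeta\pm u)=a_2\epsilon^2(v_+^2-v_-^2)v_\pm,\]
which has no term linear in $v_\mp$. The term $\mu\nu\zeta_{xx}$ involves $v_\mp$ only through $\partial_x^2v_\mp$. Consequently, whenever $g_j^\pm=v_\mp$,
\[|\eta_j^\pm|\le C\epsilon\big(|a_1|+\epsilon^2+\mu\big)\le C\epsilon\eta\le C\eta^{3/2}.\]
For these terms $|\eta_j^\pm|B\le C\eta$, so $B$ disappears from the estimates of $w_\pm$ and $\rho_\pm$.
\end{proof}

In particular, integrable initial data suffice for the localized estimates up to times of order $1/\eta$, as long as~\eqref{hyp} holds. No persistence of spatial decay has to be proved.

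\paragraph{Lower order models.}
The extended Korteweg-de Vries approximation is obtained by removing from $\Psi$ the terms in $\epsilon^3$ and $\mu\epsilon$. The Korteweg-de Vries approximation also omits the term in $\epsilon^2$. The inviscid Burgers approximation keeps only the term in $\alpha_1$, with $\nu_t=0$.

Lemma~\ref{waves} holds for each of these, because it only uses that $\nu_t$ and $\lambda$ are bounded and that the coefficients of $\Psi$ are $\cO(\eta)$. The removed terms appear only in the last step of Lemma~\ref{resid}. Proposition~\ref{main} therefore holds with the same formula for the corrector, after adding to the right-hand side of~\eqref{res}, respectively,
\[C\max(\epsilon^3,\mu\epsilon),\qquad C\epsilon^2,\qquad C\max(\epsilon^2,\mu).\]
In the second case we used $\mu\epsilon\le\epsilon^2+\eta^2$. These are the precisions of~\cite[Proposition~1.13]{D}.

\end{document}
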